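\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Time scale of the WKB approximation]{The time scale of the WKB
approximation for the focusing Schr\"odinger-Poisson system}
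\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki justified the WKB approximation for the focusing
Schr\"odinger-Poisson system in dimensions $n\ge3$, around a global radial
Euler-Poisson flow, for times of order $\log(1/\eps)$. We show that the true
time scale is $\eps^{-n/(3n-4)}$. For sufficiently regular data of his class
with decaying, possibly non-radial corrections, the leading approximation
holds in $L^2$ up to every smaller power of $1/\eps$. For radial data
satisfying an explicit nondegeneracy condition, it holds on $[0,T_\eps]$ if
and only if $T_\eps=o(\eps^{-n/(3n-4)})$. Without additional regularity or
decay, the full expansion holds up to some power of $1/\eps$.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge3$, and let $V[\rho]=(-\Delta)^{-1}\rho$ be the Newtonian potential
on $\R^n$. We study the limit $\eps\to0$ in the focusing
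Schr\"odinger-Poisson system
\begin{equation}\label{eq:SP}
 i\eps\partial_tu^\eps+\frac{\eps^2}2\Delta u^\eps=-V[|u^\eps|^2]u^\eps,
 \qquad u^\eps(0)=A_0^\eps e^{i\Phi_0/\eps}.
\end{equation}
Any negative coupling constant reduces to this one upon multiplying $u^\eps$
by a constant. Following G\'erard \cite{Ge} and Grenier \cite{Gr1}, one looks
for $u^\eps=ae^{i\phi/\eps}$ with complex $a$ and
\begin{equation}\label{eq:Gr}
 \partial_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi=\tfrac{i\eps}2\Delta a,
 \qquad \partial_t\phi+\tfrac12|\nabla\phi|^2=V[|a|^2].
\end{equation}
If $A_0^\eps=\sum\eps^jA_j$, the formal series $a=\sum\eps^ja_j$ and
$\phi=\sum\eps^j\phi_j$ define \emph{profiles} with $a_j(0)=A_j$,
$\phi_0(0)=\Phi_0$, and $\phi_j(0)=0$ for $j\ge1$. The pair
$(\rho,v)=(|a_0|^2,\nabla\phi_0)$ solves the pressureless Euler-Poisson
equations, and the other profiles solve linear equations. Let $\beta_j$ be
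the coefficient of $\eps^j$ in
$(\sum_{k\ge0}\eps^ka_k)\exp(i\sum_{k\ge1}\eps^{k-1}\phi_k)$, so that
$\beta_0=a_0e^{i\phi_1}$. We ask for how long the WKB error
\[
 \E_N(t)=u^\eps e^{-i\phi_0/\eps}
 -(\beta_0+\eps\beta_1+\dots+\eps^{N-1}\beta_{N-1})
\]
remains small.

On a fixed interval before the caustic, $\E_N=O(\eps^N)$ by \cite{AC,CM}.
Longer times require a global Euler-Poisson flow. In one dimension, Liu and
Tadmor \cite{LT} treated the global flows found in \cite{ELT}. For $n\ge3$,
Masaki \cite{M} showed that a radial flow with finite mass and decaying
velocity is global exactly when $\Phi_0$ is given by \eqref{eq:Phi} below.
For a class of such data he justified the expansion for
$t\le C\log(1/\eps)$ \cite[Theorem 1.2]{M}. To our knowledge this range has
not been improved. The recent uniform-in-time semiclassical limits
\cite{HH,S} concern mixed states near vacuum or near a stable equilibrium,
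and do not apply to these data.

\subsection{Main results}
Throughout the paper,
\[
 \tau=1+t,\qquad \mu=1-\frac2n,\qquad \gamma=1+2\mu=\frac{3n-4}n .
\]

\begin{assumption}\label{as:1}
Let $N\ge1$ and $s>n/2+2N+1$.
\begin{enumerate}
\item $A_0^\eps=\sum_{j=0}^{N+1}\eps^jA_j$ with $A_j$ bounded in $H^{s+1}$.
Only $A_{N+1}$ may depend on $\eps$. We put $A_j=0$ for $j>N+1$.
\item $A_0$ is radial. For some $\kappa>s+3-n/2$ and $\delta\in(0,1/4]$, and
for all $R>0$ and $k\le\lceil s\rceil+3$,
\[
 |A_0(R)|\asymp R^\kappa(1+R)^{-\kappa-\frac n2-\delta},\qquad
 |R^kA_0^{(k)}(R)|\lesssim|A_0(R)|.
\]
\item $\Phi_0$ is radial, and
\begin{equation}\label{eq:Phi}
 \Phi_0'(R)=\sqrt{\frac{2m(R)}{(n-2)R^{n-2}}},\qquad
 m(R)=\int_0^R|A_0(r)|^2r^{n-1}dr .
\end{equation}
\end{enumerate}
\end{assumption}

This is implied by \cite[Assumption 1.1]{M}, except at the borderline
$\kappa=s+3-n/2$, where in general $A_0\notin H^{s+3}$. For the sharp results
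we ask the corrections to decay as $A_0$ does.

\begin{assumption}\label{as:2}
Uniformly in $\eps$, $|\nabla^kA_j(x)|\lesssim(1+|x|)^{-\frac n2-\delta-k}$
for $j\ge1$ and $k\le s$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $l\ge0$ be an integer. There exist $s_*=s_*(n,N,l)$ and
$\gamma_0=\gamma_0(n)\in(1,\gamma)$ such that the following holds under
Assumptions \ref{as:1} and \ref{as:2} with $s\ge s_*$. For small $\eps$, the
solution of \eqref{eq:SP} exists in $C([0,\eps^{-1/\gamma_0}];H^{s+1})$. Fix
any $\eta>0$ and put
\[
 \theta=\eps(1+t)^{\frac{3n-4}n+\eta}.
\]
As long as $\theta\le1$, we have, with $C$ independent of $\eps$ and $t$,
\begin{gather}
 \norm{\E_1(t)}_{L^2}\le C\theta^{\min(1,\frac n{2n-4})},\label{eq:m1}\\
 \norm{\min(1,\tau^{-2/n}|x|)^{N(n-2)}\,\E_N(t)}_{L^2}\le C\theta^N.\label{eq:m2}
\end{gather}
If $A_1$ is radial, then moreover
\begin{equation}\label{eq:m3}
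 \norm{\E_N(t)}_{H^l}\le C\theta^N\tau^{l\mu}.
\end{equation}
\end{theorem}

In three dimensions the time scale is thus $\eps^{-3/5}$. The exponent is
optimal in every dimension, and for radial data we find the exact threshold.

\begin{theorem}\label{thm:sharp}
In Theorem \ref{thm:main}, suppose that $A_0^\eps$ is radial and that
\[
 E(R)=\Phi_0'(R)\Im\frac{A_0'(R)}{A_0(R)}
 -\frac2{(n-2)R^{n-2}}\int_0^R\Re(\overline{A_0}A_1)r^{n-1}dr
\]
is not identically zero. Let $0\le T_\eps\le\eps^{-1/\gamma_0}$. Then
\[
 \sup_{0\le t\le T_\eps}\norm{\E_1(t)}_{L^2}\to0
 \quad\Longleftrightarrow\quad T_\eps=o\big(\eps^{-\frac n{3n-4}}\big).
\]
If these conditions fail, then $\sup_{t\le T_\eps}\norm{\E_N(t)}_{L^2}$ does
not tend to zero either.
\end{theorem}

For example, $E\not\equiv0$ if $A_0$ is real and $A_0^\eps=(1+\eps)A_0$, or
if $A_0^\eps=A_0$ has nonconstant argument. With no additional hypothesis,
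and in the norm used in \cite{M}, we still reach a power of $1/\eps$.

\begin{theorem}\label{thm:poly}
Under Assumption \ref{as:1} there is $C>0$ such that, whenever
$C\eps(1+T)^C\le1$, the solution exists in $C([0,T];H^{s+1})$ and
$\norm{\E_N(t)}_{H^{s-2N+1}}\le C\eps^N\tau^C$ for $t\le T$.
\end{theorem}

\begin{remark}
The breakdown is not caused by a caustic. The flow approaches a uniformly
expanding ball, on which relative density perturbations grow like $t^{2\mu}$.
For $n=3$ this is the classical $t^{2/3}$ law of Newtonian cosmology
\cite{Bo,Pe}. It makes $\phi_2$ grow like $t^{1+2\mu}$, so that the factor
$e^{i\eps\phi_2}$ can no longer be expanded.
\end{remark}

\begin{remark}
For non-radial data we do not know whether the loss $\eta$, or the weight in
\eqref{eq:m2}, can be removed. The number $s_*$ is large, and the exponent in
Theorem \ref{thm:poly} is not claimed to be sharp. When $E\equiv0$, for
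instance when $A_0^\eps=A_0$ is real, Theorem \ref{thm:main} applies but we
do not determine the breakdown time.
\end{remark}

These results rest on Theorems \ref{thm:prof} and \ref{thm:stab} below, which
need some notation. Put
\[
 F=\frac{n\Phi_0'}{2R},\qquad G=F+\frac2nRF'=\frac{R|A_0|^2}{(n-2)\Phi_0'}.
\]
Replacing $(u^\eps(t),\eps)$ by $(cu^\eps(ct),c\eps)$ multiplies $F$ and $G$
by $c$, so we assume $F,G\le1$. The flow of $v$ and the amplitude are
explicit (see \cite[Appendix A]{M}): with $R=|y|$,
\begin{equation}\label{eq:flow}
 x=X(t,y)=(1+tF(R))^{\frac2n}y,\qquad
 a_0(t,x)=\frac{A_0(R)}{\sqrt{(1+tF)(1+tG)}}.
\end{equation}
Indeed $r=|x|$ solves $\ddot r=-m(R)r^{1-n}$, and $\det DX=(1+tF)(1+tG)$.
We regard functions of $(t,x)$ as functions of $(t,y)$. A dot is the time
derivative at fixed $y$, while $\nabla=\nabla_x$. Set
\[
 R_t=R+\tau^{-\frac1\kappa},\qquad
 \hat r=R_t\Big(\frac{1+tF}\tau\Big)^{\frac2n},\qquad
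 \sfa=\tau^{-1}(1+\hat r)^{-\frac n2-\delta}.
\]
For a weight $w(t,R)>0$, we write $h\in S(w)$ if
\begin{equation}\label{eq:S}
 |\nabla_y^kh|\le C_{k,\eta}\,\tau^\eta\,w\,R_t^{-k}\qquad\text{for all }\eta>0 .
\end{equation}
Here \eqref{eq:S} is required for each $k\ge0$ once $s$, and with it
$\kappa$, is large enough. How large depends only on $k$, $n$ and the index
of the profile considered.

\begin{theorem}\label{thm:prof}
There exist $z\in(\frac n2-\frac54,\frac n2-1)$ and $\alpha\in(1+\mu,\gamma)$,
depending only on $n$, such that under Assumptions \ref{as:1} and \ref{as:2}
\[
 a_j\in S(\sfa\tau^{j\alpha}),\qquad
 \nabla\phi_1\in S(\tau^\mu\hat r^{-z}),\qquad
 \phi_j\in S(\tau^{\gamma+(j-2)\alpha}\hat r^{-2z})\quad(j\ge2).
\]
If $A_1$ is radial, then $z$ may be replaced by any smaller positive number.
\end{theorem}

\begin{theorem}\label{thm:stab}
For $k>n/2+1$ there is $\Lambda=\Lambda(n,k)$ with the following property.
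Let $0<h\le1$ and $\eps(1+T)\le h^2$. Let $(\tilde a,\tilde\phi)$ solve
\eqref{eq:Gr} on $[0,T]$ with residuals $\RR_a,\RR_\phi$ added to the right
sides. Suppose that $\tilde\phi(0)=\Phi_0$, that $\nabla\tilde\phi$ is
bounded, that $\RR_\phi$ vanishes at infinity, and that
\begin{gather}
 \norm{\tilde a}_{L^\infty}+\norm{\nabla^2\tilde\phi}_{L^\infty}\le\frac3\tau,\qquad
 h^{k+1-\frac n2}\big(\norm{\tilde a}_{H^{k+1}}
 +\norm{\nabla^3\tilde\phi}_{H^k}\big)\le\frac1\tau,\label{eq:st1}\\
 \norm{A_0^\eps-\tilde a(0)}_{H^k}+\norm{\RR_a}_{H^k}
 +\norm{\nabla\RR_\phi}_{H^{k+1}}\le\varrho .\label{eq:st2}
\end{gather}
If $\varrho':=\Lambda((1+T)/h)^\Lambda\varrho/\eps\le1$, then the solution of
\eqref{eq:SP} exists in $C([0,T];H^k)$ and
$\norm{u^\eps e^{-i\tilde\phi/\eps}-\tilde a}_{H^k}\le\varrho'$.
\end{theorem}

Combining a high order approximate solution with a rough stability estimate
is a scheme familiar from \cite{Gr2}. Our main task is to find the growth of
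the profiles. For this we use spherical harmonics, as is customary for
perturbations of spherical dust solutions \cite{CCF}.

Section \ref{sec:pre} prepares the proof of Theorem \ref{thm:prof}, which is
given in Section \ref{sec:prof}. Section \ref{sec:stab} proves Theorems
\ref{thm:stab} and \ref{thm:poly}, and does not use Section \ref{sec:prof}.
Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section
\ref{sec:main}.

\section{Preliminaries for the proof of Theorem \ref{thm:prof}}\label{sec:pre}

\subsection{The limiting flow}
Let $\Pi$ be the projection onto the radial direction, and put
\begin{gather*}
 f=\frac{\tau F}{1+tF},\qquad g=\frac{\tau G}{1+tG},\qquad J=\frac{1+tG}{1+tF},\\
 \bar\rho=\frac{nm}{r^n},\qquad
 \check r=\tau^{-\frac2n}r=\frac R{R_t}\hat r,\qquad
 L=R_t\,\partial_Rr=\tau^{\frac2n}J\hat r .
\end{gather*}
Then $0\le f,g\le1$, and \eqref{eq:flow} gives
\begin{equation}\label{eq:id}
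\begin{gathered}
 \tau^2\rho=2\mu fg,\qquad \tau^2\bar\rho=2\mu f^2,\qquad
 \tau\dot r=\tfrac2nfr,\qquad\tau\dot f=f(1-f),\\
 R\partial_R=Jr\partial_r,\qquad
 \nabla^2V[\rho]=\bar\rho(\Pi-\tfrac1n)-\rho\Pi .
\end{gathered}
\end{equation}
The eigenvalues of $\tau\nabla v$ are $g-\mu f$ (radial) and $2f/n$. Using
the operator norm for matrices, we get
\begin{equation}\label{eq:decay}
 \norm{a_0}_{L^\infty}+\norm{\nabla v}_{L^\infty}\le(1+\sqrt2)/\tau .
\end{equation}
The function $r^{n/2}(1-f)=R^{n/2}(1-F)$ has $R$-derivative
$\frac n2R^{n/2-1}(1-G)\ge0$. Hence, at fixed time,
\begin{equation}\label{eq:mono}
 f(r')\le1-(1-f(r))(r/r')^{n/2}\qquad(r'\ge r).
\end{equation}

By Assumption \ref{as:1}, $F\asymp R^\kappa(1+R)^{-\kappa-n/2}$ and
$G\asymp(1+R)^{-2\delta}F$, and the upper bounds persist under $R\partial_R$.
Call $\{R\le\tau^{-1/\kappa}\}$ the \emph{core} and $\{1\le R\le\tau^{2/n}\}$
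the \emph{layer}. In the layer $r\asymp\tau^{2/n}$, outside it $J\asymp1$,
and $r\asymp R$ for $R\ge\tau^{2/n}$. It follows that
\begin{equation}\label{eq:size}
\begin{gathered}
 (1+R)^{-\frac12}\lesssim J\lesssim1,\qquad
 \tau^{-\frac2n-\frac1\kappa}\le\hat r\le1+R,\qquad
 L\gtrsim\tau^{-\frac1\kappa}(1+\hat r),\\
 f\lesssim(R/R_t)^\kappa(1+\hat r)^{-\frac n2},\qquad
 g\lesssim(R/R_t)^\kappa(1+\hat r)^{-\frac n2-2\delta}.
\end{gathered}
\end{equation}

A weight $w$ has \emph{order $p$} if $w(t',R)\lesssim(\tau'/\tau)^pw(t,R)$
for $t'\le t$, where $\tau'=1+t'$. The weights $1/\hat r$, $1/\check r$ and
$1/J$ have order $0$. So $1/L$ has order $-2/n$ and $\sfa$ has order $-1$.
Define $S_0(w)\supset S(w)$ by putting $R$ in place of $R_t$ in \eqref{eq:S}.
We use the following rules freely.
\begin{itemize}
\item $S_0((R/R_t)^{\kappa/2}w)\subset S(w)$. In particular $a_0\in S(\sfa)$,
and multiplication by $f$ maps $S_0(\check r^{-\nu}w)$ into
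$S(\hat r^{-\nu}w)$ for $0\le\nu\le n$.
\item Let $h$ be a product of powers of $1+tF$, $1+tG$ and $DX$, taken at
times $\le t$. Then $h\in S(|h|)$. This follows by differentiating the
eigenvalues; in the core, $h$ differs from the identity by $O(\tau R^\kappa)$.
\item Consequently $\nabla=DX^{-1}\nabla_y$ maps $S(w)$ into $S(w/L)$.
\item If $w$ has order $-1$ or higher, then $\int_0^tdt'$ maps $S(w)$ into
$S(\tau w)$, because $R_{t'}\ge R_t$.
\end{itemize}

\subsection{The Newtonian potential}
Let $\GG=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradients in
$L^2$. Let $Y$ run through a real orthonormal basis of spherical harmonics.
We write $\ell$ for the degree of $Y$, and $\ell'=\ell+n-2$, $d=\ell+\ell'$.
For a vector field $\Sigma$ define $\Sigma_Y=(P,Q)$ by
\[
 P(r)=\int_{\mathbb S^{n-1}}\Sigma(r\vartheta)\cdot
 (\ell Y\vartheta+\nabla_\vartheta Y)\,d\vartheta,\quad
 Q(r)=\int_{\mathbb S^{n-1}}\Sigma(r\vartheta)\cdot
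 (-\ell'Y\vartheta+\nabla_\vartheta Y)\,d\vartheta .
\]
These coefficients determine $\Sigma$ if it is \emph{poloidal}, that is, if
its tangential part is a gradient on each sphere. Put
\[
 \II P(r)=\int_0^r\Big(\frac{r'}r\Big)^{\ell'+1}P(r')\frac{dr'}{r'},\qquad
 \OO Q(r)=\int_r^\infty\Big(\frac r{r'}\Big)^{\ell-1}Q(r')\frac{dr'}{r'} .
\]
On the $Y$-component, the Green function of $-\Delta$ is
$d^{-1}\min(r,r')^\ell\max(r,r')^{-\ell'}$. Therefore the $Y$-coefficient of
$W=\Delta^{-1}\dv\Sigma$ is
\begin{equation}\label{eq:W}
 W_Y=\frac rd(\II P+\OO Q).
\end{equation}
Differentiation gives $(\GG\Sigma)_Y=(\Pi+\K)\Sigma_Y$, where
\begin{equation}\label{eq:K}
 \Pi(P,Q)=\frac{P-Q}d(\ell,-\ell'),\qquad \K(P,Q)=(\ell\,\OO Q,\ \ell'\,\II P).
\end{equation}
We also view $\K$ as an operator on poloidal fields. If $\ell=0$, then $P=0$
and $\K$ vanishes. For $-\ell'-1<\zeta<\ell-1$,
\begin{equation}\label{eq:pow}
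 \II r^\zeta=\frac{r^\zeta}{\ell'+1+\zeta},\qquad
 \OO r^\zeta=\frac{r^\zeta}{\ell-1-\zeta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:der}
 R\partial_R\II P=J(P-(\ell'+1)\II P),\qquad
 R\partial_R\OO Q=J((\ell-1)\OO Q-Q).
\end{equation}

We write $\Sigma_Y\preceq w$ if $|\Sigma_Y|\lesssim\tau^\eta(1+\ell)^{-k}w$,
with $k$ and $\eta$ as in \eqref{eq:S}. If $\Sigma\in S_0(w)$, then
$(R\partial_R)^i\Sigma_Y\preceq w$ for every $i$, by integration by parts on
the sphere. The converse holds for poloidal fields and for scalars, since the
number of harmonics and their $C^k$ norms grow polynomially in $\ell$.

\begin{lemma}\label{lem:pot}
Let $\Sigma(t)\in L^2$, $w=\tau^p\hat r^{-\nu}$ and
$\check w=\tau^p\check r^{-\nu}$.
\begin{enumerate}
\item If $0<\nu<n$ and $\Sigma\in S(w)$, then $\GG\Sigma\in S(w)$.
\item If $0<\nu<n-2$ and $\Sigma\in S(w/L)$, then
$\Delta^{-1}\dv\Sigma\in S(w)$ and $\K\Sigma\in S_0(\check w/r)$.
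\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), \eqref{eq:K}--\eqref{eq:der} give $\GG\Sigma\in S_0(\check w)$.

In case (2) we have $P,Q\preceq\check w/(Jr)$. By \eqref{eq:pow}, the region
outside the layer contributes $\preceq\check w/r$ to $\II P$ and $\OO Q$. So
does the layer, because $\int dr/(Jr)=\int dR/R\le\log\tau$ there. Since
$JP,JQ\preceq\check w/r$, the identities \eqref{eq:der} give the same bound
for all $R\partial_R$-derivatives. Thus $\K\Sigma\in S_0(\check w/r)$, and
$W\in S_0(\check w)$ by \eqref{eq:W}.

This proves both claims outside the core. On the ball
$R\le2\tau^{-1/\kappa}$, dilated to unit size, $X$ and its inverse have
bounded derivatives, and $\check r^{-\nu}$ is integrable. Interior estimates
for $\Delta W=\dv\Sigma$ now give the claims in the core.
\end{proof}

\subsection{The linearized flow}
The displacement of the fluid particles will satisfy
\begin{equation}\label{eq:J}
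 \tau^2\ddot\xi=2\mu\big[f^2(\Pi-\tfrac1n)\xi+\K(fg\xi)\big]+H,
 \qquad\xi(0)=\dot\xi(0)=0,
\end{equation}
with $\xi$ and $H$ poloidal and bounded on bounded time intervals. Deleting
$\K$ gives the \emph{local equation}. It splits into scalar equations
$\tau^2\ddot\chi=c\chi+H$ with $|c|\le2\mu(1-\frac1n)=\mu(1+\mu)$. For
$c=\mu(1+\mu)$ the homogeneous solutions are $\tau^{1+\mu}$ and
$\tau^{-\mu}$. Comparison with this case yields
\begin{equation}\label{eq:ode}
 |\chi|+\tau|\dot\chi|\lesssim
 \int_0^t\Big(\frac\tau{\tau'}\Big)^{1+\mu}|H(t')|\frac{dt'}{\tau'} .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $w$ have order $1+\mu$ or higher, and let $H\in S_0(w)$. Suppose that
$\xi$ solves the local equation, or that it solves \eqref{eq:J} and
$\K(fg\xi_Y)\preceq w$. Then $\xi,\tau\dot\xi\in S_0(w)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ode}, $\xi_Y,\tau\dot\xi_Y\preceq w$. Apply $(R\partial_R)^i$ to
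the equation. By \eqref{eq:der}, $(R\partial_R)^i\xi_Y$ solves the local
equation with a source made of $(R\partial_R)^iH_Y$, $\K(fg\xi_Y)$ and lower
derivatives of $\xi_Y$. The coefficients are bounded by a power of $1+\ell$.
We conclude by \eqref{eq:ode} and induction on $i$.
\end{proof}

The next lemma controls the nonlocal term. The strict inequality
$\sigma_0<\gamma$ is what rules out an earlier breakdown starting from the core.

\begin{lemma}\label{lem:bar}
There is $\sigma_0=\sigma_0(n)<\gamma$ such that, in each of the cases below,
$|H_Y|\le B$ in \eqref{eq:J} implies $|\xi_Y|\le CB$ with $C$ independent of $Y$.
\begin{enumerate}
\item $\ell\ge2$ and $B=\tau^\sigma r^\zeta$ with $\sigma_0\le\sigma\le\gamma$,
where $\zeta=\frac12$ if $n\le4$ and $\zeta=0$ if $n\ge5$.
\item $\ell\ge1$ and $B=\tau^p\check r^\zeta$ with $p\ge1+3\mu$ and
$1-n<\zeta<-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
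In case (2) put $\sigma=p-2\zeta/n$, so that again $B=\tau^\sigma r^\zeta$.
By \eqref{eq:id}, $\dot B\ge0$ and $\tau^2\ddot B=2\mu\mathcal T(f)B$, where
\[
 2\mu\mathcal T(f)=\Big(\sigma+\frac{2\zeta}nf\Big)
 \Big(\sigma-1+\frac{2\zeta}nf\Big)+\frac{2\zeta}nf(1-f).
\]
Put $d_o=\ell-1-\zeta$ and $d_i=\ell'+1+\zeta$. Suppose that $\xi_Y=(P,Q)$
satisfies $|P|\le cB$ and $|Q|\le B$. We use \eqref{eq:mono}, \eqref{eq:K},
\eqref{eq:pow} and $\ell/d\ge1/n$. They bound the two components of the
bracket in \eqref{eq:J} by $c\mathcal P(f)B$ and $\mathcal Q(f)B$, where
\begin{align*}
 \mathcal P(f)&=f^2\Big(\frac\ell d\Big(1+\frac1c\Big)-\frac1n\Big)
 +\frac\ell c\Big(\frac1{d_o}-\frac{1-f}{d_o+n/2}\Big),\\
 \mathcal Q(f)&=f^2\Big(\frac{\ell'}d(1+c)-\frac1n\Big)+\frac{c\ell'}{d_i}.
\end{align*}
It suffices to find $c\asymp1$ for which
$\mathcal T-\max(\mathcal P,\mathcal Q)$ has a positive lower bound on
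$[0,1]$, uniformly in $\ell$. Indeed $\int_0^t(t-t')\ddot B\,dt'\le B$, so
for large $C$ every Picard iterate of \eqref{eq:J} then satisfies
$|P|\le cCB$ and $|Q|\le CB$. The iterates converge to $\xi_Y$, because
$\K(fg\,\cdot)$ is bounded on $L^\infty$ locally uniformly in time.

{\bf Case (2).} With $e=\frac2n|\zeta|(1-f)$ we have
$2\mu\mathcal T=(p+e)(p+e-1)-ef\ge p(p-1)$. Hence
$\mathcal T\ge\frac32(1+3\mu)\ge3$. Both $d_o$ and $d_i$ lie in
$(\ell,\ell')$ and their sum is $d$, so $d_od_i\ge\ell\ell'$. The choice
$c=d_i/\ell'$ gives $\mathcal P\le2$ and $\mathcal Q\le3-1/n$.

{\bf Case (1).} Since $\mathcal T$ is continuous in $\sigma$ and independent
of $\ell$, we may take $\sigma=\gamma$. As $\mathcal T$ is concave and
$\mathcal P,\mathcal Q$ are convex, only $f=0$ and $f=1$ need checking. The
pair $(\mathcal T(0),\mathcal T(1))$ equals $(\frac53,3)$ for $n=3$ and
$(2,\frac{45}{16})$ for $n=4$. The following upper bounds settle these two
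dimensions. The last row uses $d_o\ge3/2$ and $\ell/d_o\le2$.
\[
\begin{array}{l|c|cc|cc}
 &c&\mathcal P(0)&\mathcal Q(0)&\mathcal P(1)&\mathcal Q(1)\\ \hline
 n=3,\ \ell=2&2&3/2&4/3&34/15&14/5\\
 n=4,\ \ell=2&5/3&48/25&40/33&161/60&11/4\\
 n\le4,\ \ell\ge3&1&8/7&1&3-1/n&3-1/n
\end{array}
\]
Let $n\ge5$. Then $\mathcal T=3-4/n$, and $\mathcal P,\mathcal Q$ increase
with $f$. So we need $\mathcal P(1)+\frac1n$ and $\mathcal Q(1)+\frac1n$ to
stay below $3-\frac3n$. For $\ell\ge3$ take $c=1$. Then
\[
 \mathcal P(1)+\frac1n=\frac{2\ell}d+\frac\ell{\ell-1}\le\frac73,\qquad
 \mathcal Q(1)+\frac1n\le3-\frac{2\ell}d\le3-\frac6{n+4},
\]
which is enough. For $\ell=2$ let $(c,1)$ be the positive eigenvector of
\[
 \begin{pmatrix}\frac2{n+2}&\frac2{n+2}+2\\[2pt]
 \frac n{n+2}+\frac n{n+1}&\frac n{n+2}\end{pmatrix}.
\]
Both quantities then equal its eigenvalue $\lambda$, which satisfies
$\lambda(\lambda-1)=\frac{4n}{n+1}$. Finally,
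$(3-\frac3n)(2-\frac3n)>\frac{4n}{n+1}$. This reads
$\frac{84}{25}>\frac{10}3$ for $n=5$ and $\frac{15}4>\frac{24}7$ for $n=6$,
and the left side exceeds $4$ for $n\ge7$.
\end{proof}

\section{Proof of Theorem \ref{thm:prof}}\label{sec:prof}
The profiles exist globally in Sobolev spaces by Lemma \ref{lem:poly} below.
Choose $\sigma\in[\sigma_0,\gamma)$ so close to $\gamma$ that
$z:=\frac n2(\sigma-1-\mu)$ lies in $(\frac n2-\frac54,\frac n2-1)$, and fix
$\alpha\in(\sigma,\gamma)$. Put
\[
 \omega=\tau^{1+\mu}\hat r^{-z},\qquad
 \check\omega=\tau^{1+\mu}\check r^{-z}=\tau^\sigma r^{-z}.
\]
For large $\kappa$, \eqref{eq:size} gives
\begin{equation}\label{eq:al}
 \omega/L\lesssim\tau^\alpha,\qquad \tau/L^2\lesssim\tau^\alpha .
\end{equation}

\subsection{Reduction to the linearized flow}
Let $q_j=\sum_{k=0}^ja_k\overline{a_{j-k}}$ and $W_j=V[q_j]$. For $j\ge1$,
\eqref{eq:Gr} yields
\begin{gather}
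 \dot\phi_j=W_j-\Xi_j,\qquad
 \partial_tq_j+\dv(q_jv+\rho\nabla\phi_j+\Gamma_j)=0,\label{eq:hier}\\
 \dot a_j+\tfrac12a_j\dv v=\tfrac i2\Delta a_{j-1}
 -\sum_{k=1}^j\big(\nabla\phi_k\cdot\nabla a_{j-k}
 +\tfrac12a_{j-k}\Delta\phi_k\big),\label{eq:amp}
\end{gather}
where
\[
 \Xi_j=\frac12\sum_{k=1}^{j-1}\nabla\phi_k\cdot\nabla\phi_{j-k},\qquad
 \Gamma_j=\sum_{k=1}^{j-1}q_k\nabla\phi_{j-k}
 +\sum_{k=0}^{j-1}\Im(\overline{a_k}\nabla a_{j-1-k}).
\]
Define $\xi_j$ and $\Sigma_j$ by
\[
 \dot\xi_j-(\nabla v)\xi_j=\nabla\phi_j,\qquad
 \dot\Sigma_j+(\dv v-\nabla v)\Sigma_j=\Gamma_j,
\]
with $\xi_j(0)=0$, and with $\Sigma_j(0)$ chosen below so that
$\dv\Sigma_j(0)=-q_j(0)$. Then
\begin{equation}\label{eq:q}
 q_j=-\dv(\rho\xi_j+\Sigma_j),
\end{equation}
because both sides solve the same transport equation with the same data. The
field $\xi_j$ is poloidal. From $\dot v=\nabla V[\rho]$ we get
$\ddot\xi_j=\nabla^2V[\rho]\xi_j+\nabla\dot\phi_j$, that is,
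\begin{equation}\label{eq:M}
 \ddot\xi_j=\mathcal M\xi_j+\tau^{-2}H_j,\qquad
 \mathcal M\xi=\nabla^2V[\rho]\xi+\GG(\rho\xi),
\end{equation}
where $H_j=\tau^2(\GG\Sigma_j-\nabla\Xi_j)$. By \eqref{eq:id} and
\eqref{eq:K}, this is \eqref{eq:J} with $H=H_j$. With
$\mathcal A=DX/\det DX$ we also have
\begin{equation}\label{eq:Sig}
 \Sigma_j(t)=\mathcal A(t)\Sigma_j(0)
 +\int_0^t\mathcal A(t)\mathcal A(t')^{-1}\Gamma_j(t')\,dt' .
\end{equation}
The eigenvalues of $\mathcal A$ are $(1+tF)^{-1-\mu}$ (radial) and
$(1+tF)^{-\mu}(1+tG)^{-1}$. Both decrease in time.

\subsection{The first order}

\begin{proposition}\label{prop:1}
We have $\nabla\phi_1\in S(\omega/\tau)$ and $q_1\in S(\omega/(\tau^2L))$.
\end{proposition}
\begin{proof}
{\bf Step 1} (the source). Take
$\Sigma_1(0,R\vartheta)=-\vartheta R^{1-n}\int_0^Rq_1(0,r\vartheta)r^{n-1}dr$.
This field points radially. It lies in $S_0(F)$, because
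$q_1(0)=2\Re(\overline{A_0}A_1)$. So its contribution to \eqref{eq:Sig} lies
in $S_0(f/\tau)$. The integral in \eqref{eq:Sig} equals
\[
 \vartheta\,\frac{\Im(\overline{A_0}A_0')}{(1+tF)^{1+\mu}}
 \int_0^t\frac{dt'}{(1+t'F)^{4/n}J(t')^2}.
\]
Here $\overline{A_0}A_0'\in S_0(FG/R)$, and the last integral is
$O(t(1+tF)^{-2/n}J^{-2})$. Hence this term lies in $S_0(fg/(\tau RJ))$. By
\eqref{eq:size}, $g/(RJ)\lesssim\tau^{1/\kappa}$. We conclude that
$\Sigma_1\in S_0(\tau^{1/\kappa-1}f)$. Lemma \ref{lem:pot}(1) now gives
\begin{equation}\label{eq:H1}
 \tau^2\Sigma_1,\ H_1\in S(\tau^{1+1/\kappa}\hat r^{-\nu})\qquad(0\le\nu\le n/2),
\end{equation}
where the case $\nu=0$ follows by taking $\nu$ small.

Write $\xi=\xi_1$. In Steps 2--5 we prove
\begin{equation}\label{eq:goal}
 \K(fg\xi_Y)\preceq\check\omega .
\end{equation}
This is trivial for $\ell=0$.

{\bf Step 2} (a bound away from the origin). The space
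$L^2(\rho\,dx)=L^2(|A_0|^2dy)$ does not depend on time. On it $\mathcal M$ is
symmetric, and $\nabla^2V[\rho]\le\mathcal M\le\nabla^2V[\rho]+\rho$. By
\eqref{eq:id},
\[
 -2\mu\le\tau^2\mathcal M\le2\mu\sup\max\big((1-\tfrac1n)f^2,\ fg-\tfrac1nf^2\big)
 \le\mu(1+\mu).
\]
Thus $\norm{\tau^2\mathcal M+\frac14}\le(\mu+\frac12)^2$. The field
$\chi=\tau^{-1/2}\xi$ solves
\[
 \Big(\tau\frac d{dt}\Big)^2\chi=(\tau^2\mathcal M+\tfrac14)\chi+\tau^{-1/2}H_1 .
\]
By comparison, $\norm\xi\lesssim\int_0^t(\tau/\tau')^{1+\mu}\norm{H_1}\,dt'/\tau'$
in this space. The same holds for each $Y$-component, since $\mathcal M$
preserves them. Using \eqref{eq:H1} with $\nu=0$ and
$fg\lesssim\tau\sqrt\rho$, we get
$\norm{fg\xi_Y}_{L^2(r^{n-1}dr)}\preceq\tau^{2+\mu}$. The Cauchy-Schwarz
inequality then gives $\K(fg\xi_Y)\preceq\tau^{2+\mu}r^{-n/2}$. By Lemma
\ref{lem:reg},
\begin{equation}\label{eq:out}
 \xi,\ \tau\dot\xi\in S_0(\tau^{1+\mu}\check r^{-n/2}).
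\end{equation}

{\bf Step 3} (a bound near the origin, $\ell\ge2$). Let $\zeta$ be as in
Lemma \ref{lem:bar}(1). Since $f\lesssim\tau^{1/\kappa}r^\zeta$, Step 1 and
\eqref{eq:K}--\eqref{eq:der} show that the part of $H_1$ with $\ell\ge2$ lies
in $S_0(\tau^{1+2/\kappa}r^\zeta)$. Lemma \ref{lem:bar}(1), \eqref{eq:pow}
and Lemma \ref{lem:reg} give, for every $i$,
\begin{equation}\label{eq:in}
 (R\partial_R)^i\xi_Y,\ \tau(R\partial_R)^i\dot\xi_Y\preceq\tau^\sigma r^\zeta .
\end{equation}

{\bf Step 4} (matching, $\ell\ge2$). We compare \eqref{eq:J} with the
equation for uniform expansion, in which $f=g=1$. Let $D$ be the time
derivative at fixed $\check r$. By \eqref{eq:id},
\[
 \tau D=\tau\frac d{dt}+\frac2n\,\frac{1-F}{1+tG}\,R\partial_R .
\]
Both $1-f^2$ and $1-fg$ are $O((1+tG)^{-1})$, because $G\lesssim F$. Hence
\[
 \tau^2D^2\xi_Y=2\mu(\GG-\tfrac1n)\xi_Y+(H_1)_Y+Z_1+\K Z_2,
\]
where $Z_1$ and $Z_2$ are bounded by $(1+tG)^{-1}$ times the left sides of
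\eqref{eq:in} with $i\le2$. For $R\ge1$ we have $\check r\gtrsim1$, and
\eqref{eq:out} gives $Z_1,Z_2\preceq\check\omega$. For $R\le1$ we have
\[
 (1+tG)^{-1}\asymp(R/r)^{n/2}\le\min(1,r^{-n/2}),
\]
and \eqref{eq:in} gives the same bound, since $\zeta+z\le n/2$. By
\eqref{eq:pow} and \eqref{eq:H1}, the whole source is $\preceq\check\omega$.

The projection $\GG$ commutes with dilations, and therefore with $D$. So
$\GG\xi_Y$ and $(1-\GG)\xi_Y$ solve scalar equations at fixed $\check r$,
with zero data and with $c=\mu(1+\mu)$ and $c=-2\mu/n$ respectively. Now
\eqref{eq:ode} gives $\xi_Y\preceq\check\omega$, and \eqref{eq:goal} follows
from \eqref{eq:pow}.

{\bf Step 5} ($\ell=1$). Write $\xi_Y=(P,Q)$ and
$\bar P=m^{-1}\int_0^RP\,dm$. Since $dm=\rho r^{n-1}dr$,
\[
 \II(\rho P)=\tfrac1n\bar\rho\bar P,\qquad
 \frac d{dm}\big(m\,\OO(\rho Q)\big)=\OO(\rho Q)-\tfrac1n\bar\rho Q .
\]
The last expression is the first component of $\mathcal M\xi_Y$. Averaging
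the equation for $P$ with respect to $dm$, we find that $(P-\bar P,Q)$ solves
the local equation. Its source is $\preceq\tau^{1+1/\kappa}$ by
\eqref{eq:H1}. Thus $Q\preceq\tau^{1+\mu}$. By \eqref{eq:size},
$\int_0^\infty fg\,dr/r\lesssim\log(2\tau)$. The equation for $P$ then gives
$\tau^2\ddot P\preceq\tau^{1+\mu}$, so $P\preceq\tau^{1+\mu}$. Therefore
$fg\xi_Y\preceq\check\omega$, and \eqref{eq:goal} follows.

{\bf Step 6.} By \eqref{eq:goal} and Lemma \ref{lem:reg},
$\xi\in S_0(\check\omega)$. Hence $\rho\xi+\Sigma_1\in S(\omega/\tau^2)$. By
\eqref{eq:q} this gives the bound on $q_1$, and Lemma \ref{lem:pot}(1) gives
$\nabla W_1\in S(\omega/\tau^2)$. Finally,
\[
 \nabla\phi_1(t)=\int_0^tDX(t)^{-1}DX(t')\nabla W_1(t')\,dt' .
\]
The matrix here has norm at most $(\tau/\tau')^\mu$, and $\omega/\tau^2$ has
order $\mu-1$. So $\nabla\phi_1\in S(\omega/\tau)$.
\end{proof}

If $A_1$ is radial, only $\ell=0$ occurs. Steps 1 and 6 then prove the
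proposition for every smaller $z>0$, and \eqref{eq:al} remains true. The next
subsection applies unchanged to such $z$.

\subsection{Higher orders}
Put $\omega_j=\omega\tau^{(j-1)\alpha}$. We prove by induction on $j\ge1$ that
\begin{equation}\label{eq:ind}
 \nabla\phi_j\in S(\omega_j/\tau),\qquad q_j\in S(\omega_j/(\tau^2L)),\qquad
 a_j\in S(\sfa\tau^{j\alpha}).
\end{equation}

At each stage the last bound follows from the first. Indeed, by \eqref{eq:al}
the right side of \eqref{eq:amp} lies in $S(\sfa\tau^{j\alpha-1})$, and this
weight has order $j\alpha-2>-1$. The integrating factor $\sqrt{\det DX}$
increases in time. Also $A_j(y)\in S(\tau\sfa)$, because $\hat r\le1+R$. In
particular \eqref{eq:ind} holds for $j=1$.

Let $j\ge2$, and put $\varpi=\omega^2\tau^{(j-2)\alpha}$. The induction
hypothesis gives
\[
 \Xi_j\in S(\varpi/\tau^2),\qquad\Gamma_j\in S(\varpi/(\tau^3L)).
\]
For the second sum in $\Gamma_j$ we used
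$\sfa^2\le\tau^{-2}\hat r^{-2z}$ and $\alpha\le\gamma$. Take
$\Sigma_j(0)=\nabla V[q_j(0)]$. By Assumption \ref{as:2} it lies in
$S((1+R)^{1-n})\subset S(\hat r^{-1-2z})$. The weight
\[
 \varpi/(\tau^2L)=\tau^{2-6/n+(j-2)\alpha}\,\hat r^{-1-2z}/J
\]
dominates $\hat r^{-1-2z}$ and has nonnegative order. So \eqref{eq:Sig} gives
$\Sigma_j\in S(\varpi/(\tau^2L))$. As $2z<n-2$, Lemma \ref{lem:pot}(2) gives
$H_j\in S(\varpi/L)$.

Split $\xi_j=\xi'+\xi''$, where $\xi'$ solves the local equation with source
$H_j$. The weight $\varpi/L$ has order $p=1+3\mu+(j-2)\alpha$, so
$\xi'\in S_0(\varpi/L)$ by Lemma \ref{lem:reg}. The field $\xi''$ solves
\eqref{eq:J} with source $2\mu\K(fg\xi')$. This source has no component with
$\ell=0$, and it lies in $S_0(\tau^p\check r^{-1-2z})$ by Lemma
\ref{lem:pot}(2). By Lemma \ref{lem:bar}(2), \eqref{eq:pow} and Lemma
\ref{lem:reg}, $\xi''$ lies in the same class. Consequently
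\[
 \rho\xi_j+\Sigma_j\in S(\varpi/(\tau^2L)).
\]
Now \eqref{eq:q} gives $q_j\in S(\varpi/(\tau L)^2)$, and Lemma
\ref{lem:pot}(2) gives $W_j\in S(\varpi/\tau^2)$. Integrating
\eqref{eq:hier}, we obtain $\phi_j\in S(\varpi/\tau)$, which is the bound
stated in the theorem. Since $\varpi/L\lesssim\omega_j$ by \eqref{eq:al}, the
induction closes. \qed

\section{Proofs of Theorems \ref{thm:stab} and \ref{thm:poly}}\label{sec:stab}
For $k>n/2$ one has the standard estimate
$\norm{V[|u|^2]u}_{H^k}\lesssim\norm u_{L^2\cap L^\infty}^2\norm u_{H^k}$.
For fixed $\eps$, \eqref{eq:SP} is locally well posed in $H^k$, and by this
estimate the solution keeps its initial regularity as long as it is bounded
in $L^\infty$. So only a priori bounds are needed.

\subsection{Proof of Theorem \ref{thm:stab}}
{\bf Step 1.} Replace $(u^\eps(x),\tilde a(x),\tilde\phi(x),\eps)$ by
$(u^\eps(hx),\tilde a(hx),h^{-2}\tilde\phi(hx),h^{-2}\eps)$. This preserves
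the equations and changes Sobolev norms by at most a fixed power of $h$. Put
$\tilde v=\nabla\tilde\phi$ and $[\chi]=\norm\chi_{L^\infty}+\norm\chi_{\dot H^{k+1}}$.
After the rescaling,
\[
 \eps\le1/\tau,\qquad[\tilde a]+[\nabla\tilde v]\lesssim1/\tau,\qquad
 \norm{\tilde a}_{H^{k+1}}\le h^{-C}.
\]
All constants in this proof depend only on $n$ and $k$. Multiplication by
$\chi$ has norm $O([\chi])$ on $H^k$ and $H^{k+1}$, and so does
multiplication by $\nabla\chi$ on $H^k$. Transport by $\tilde v$ contributes
$O([\nabla\tilde v])$ to energy estimates in these spaces. To see this, split
the coefficient into a smooth low frequency part and a part in a Sobolev
space, and apply the Kato-Ponce estimates \cite{KP} to the latter.

{\bf Step 2.} Let $q=|u^\eps|^2-|\tilde a|^2$ and $W=V[q]$. Define $\psi$ by
the linear equation
\[
 \tilde D\psi=W-\RR_\phi,\qquad\psi(0)=0,\qquad
 \tilde D=\partial_t+\tilde v\cdot\nabla .
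\]
Put $w=\nabla\psi$, $a=u^\eps e^{-i(\tilde\phi+\psi)/\eps}$ and $b=a-\tilde a$.
A direct computation gives
\begin{gather*}
 \tilde Db+\tfrac12b\dv\tilde v-\tfrac{i\eps}2\Delta b
 =-w\cdot\nabla a-\tfrac12a\dv w-\tfrac i{2\eps}|w|^2a-\RR_a,\\
 \tilde Dw+(\nabla\tilde v)w=\nabla W-\nabla\RR_\phi,\\
 \partial_tq+\dv\big(q\tilde v+|a|^2w
 +\eps\Im(\overline a\nabla a-\overline{\tilde a}\nabla\tilde a)\big)
 =-2\Re(\overline{\tilde a}\RR_a).
\end{gather*}
Let $\mathcal N=\norm b_{H^k}+\norm w_{H^{k+1}}+\tau\norm{\nabla W}_{L^2}$.
Then $\mathcal N(0)\lesssim h^{-C}\varrho$. We work on an interval where
$\mathcal N\le\eps$. There $\norm q_{H^k}\lesssim\mathcal N/\tau$, and so
$\norm{\nabla W}_{H^{k+1}}\lesssim\mathcal N/\tau$. Treating $w\cdot\nabla b$
as a transport term, we get from the first two equations
\[
 \frac d{dt}\big(\norm b_{H^k}+\norm w_{H^{k+1}}\big)
 \lesssim\mathcal N/\tau+h^{-C}\varrho .
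\]
Multiply the third equation by $W$ and integrate. As in the modulated energy
method \cite{Br,Z}, we use
\[
 \int q\tilde v\cdot\nabla W
 =\int\nabla\tilde v:\big(\nabla W\otimes\nabla W-\tfrac12|\nabla W|^2I\big).
\]
Together with $\norm W_{L^{2n/(n-2)}}\lesssim\norm{\nabla W}_{L^2}$, this gives
\[
 \frac d{dt}\norm{\nabla W}_{L^2}\lesssim\frac{\norm{\nabla W}_{L^2}}\tau
 +\frac{\norm w_{L^2}}{\tau^2}+\frac\eps\tau\norm b_{H^1}
 +\norm{\tilde a}_{L^n}\norm{\RR_a}_{L^2}.
\]
Since $\eps\le1/\tau$, we obtain
$\frac d{dt}\mathcal N\le C\mathcal N/\tau+C\tau h^{-C}\varrho$. Hence
\begin{equation}\label{eq:N}
 \mathcal N\le C(\tau/h)^C\varrho .
\end{equation}
For large $\Lambda$ the right side is less than $\eps$, so \eqref{eq:N} holds
on all of $[0,T]$.

Since $\psi$ vanishes at infinity, $\norm\psi_{L^\infty}\lesssim\mathcal N$.
Therefore
$\norm{(\tilde a+b)e^{i\psi/\eps}-\tilde a}_{H^k}\lesssim h^{-C}\mathcal N/\eps$.
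Undoing the rescaling finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

\begin{lemma}\label{lem:poly}
Let Assumption \ref{as:1} hold. Then
$\norm{a_0}_{H^{s+3}}+\norm{\nabla^2v}_{H^{s+2}}\lesssim\tau^C$. If $j\ge1$
and $k=s+3-2j>n/2+1$, then $(a_j,\phi_j)$ exists globally, $\phi_j$ vanishes
at infinity, and $\norm{a_j}_{H^k}+\norm{\nabla\phi_j}_{H^{k+1}}\lesssim\tau^C$.
\end{lemma}
\begin{proof}
By \eqref{eq:flow}, $|\nabla^ia_0|+|\nabla^{i+1}v|\lesssim\tau^CF(R)R^{-i}$
for $i\le\lceil s\rceil+3$, and $\norm{a_0}_{L^2}$ is constant. We
interpolate on each dyadic shell and sum. As $\kappa>s+3-n/2$, this proves
the first claim.

The pair $(b,\psi)=(a_j,\phi_j)$ solves the system of Step 2 around
$(a_0,\phi_0)$, with the quadratic terms and the terms containing $\eps$
deleted. In particular $q=2\Re(\overline{a_0}b)$. The residuals are built
from earlier profiles, so by induction they satisfy \eqref{eq:st2} with
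$\varrho\lesssim(1+T)^C$. This linear system is a transport equation
perturbed by a bounded operator on $H^k\times H^{k+1}$, and so it has a
global solution. By \eqref{eq:decay} and the first claim, \eqref{eq:st1}
holds with $h=c(1+T)^{-C}$. The proof of \eqref{eq:N} then gives the bound.
\end{proof}

Apply Theorem \ref{thm:stab} with $k=s+1-2N$,
$\tilde a=\sum_{j\le N}\eps^ja_j$, $\tilde\phi=\sum_{j\le N}\eps^j\phi_j$ and
$h=c(1+T)^{-C}$. If $\eps(1+T)^{C'}$ is small for a large $C'$, then by
\eqref{eq:decay} and Lemma \ref{lem:poly} its hypotheses hold with
$\varrho\lesssim\eps^{N+1}(1+T)^C$. Hence
\[
 \norm{u^\eps e^{-i\tilde\phi/\eps}-\tilde a}_{H^k}\lesssim\eps^N(1+T)^C .
\]
Multiplication by $e^{i(\tilde\phi-\phi_0)/\eps}$ has norm $O(\tau^C)$ on
$H^k$. By Taylor's formula in $\eps$, $\tilde ae^{i(\tilde\phi-\phi_0)/\eps}$
differs from $\sum_{j<N}\eps^j\beta_j$ by $O(\eps^N\tau^C)$ in $H^k$. It
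remains to take $T=t$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\gamma_0\in(\alpha,\gamma)$. Put $T=\eps^{-1/\gamma_0}$ and
$h=\sqrt{\eps(1+T)}\asymp T^{-(\gamma_0-1)/2}$. Choose an integer
$k>\max(l,n/2+1)$ with $h^{k+1-n/2}T^3\to0$. This fixes $\Lambda$. Next
choose $M\ge N+1$ so large that
\[
 (T/h)^\Lambda T^3(\eps T^\alpha)^{M+1}=o(\eps^{N+1}).
\]
This is possible because $\eps T^\alpha$ is a positive power of $\eps$.
Finally choose $s_*$ so that $\kappa\ge k+4$ and Theorem \ref{thm:prof} holds
for $j\le M$ with $k+4$ derivatives. These choices depend only on $n$, $N$
and $l$.

Let $\tilde a=\sum_{j\le M}\eps^ja_j$ and $\tilde\phi=\sum_{j\le M}\eps^j\phi_j$.
By \eqref{eq:ind} and \eqref{eq:size},
\[
 \nabla\phi_j\in S(\tau^{j\alpha-1}(1+\hat r)^{-z}),\qquad
 \nabla^2\phi_j\in S(\tau^{j\alpha-1}(1+\hat r)^{-1-z})\qquad(j\ge1).
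\]
The second bound also holds for $j=0$. With \eqref{eq:decay}, this gives the
first half of \eqref{eq:st1} for small $\eps$. Each further derivative costs
at most $\tau^{1/\kappa}(1+\hat r)^{-1}$. Also
$\norm{(1+\hat r)^{-\nu}}_{L^2}\lesssim\tau$ for $\nu>n/2$, and both $2+z$
and $1+2z$ exceed $n/2$. It follows that
$\norm{\tilde a}_{H^{k+1}}+\norm{\nabla^3\tilde\phi}_{H^k}\lesssim\tau^2$,
which gives the second half of \eqref{eq:st1}.

The residuals consist of $\eps^{M+1}\Delta a_M$ and of the terms
\[
 \nabla\phi_i\cdot\nabla a_j,\qquad a_j\Delta\phi_i,\qquad
 \nabla\phi_i\cdot\nabla\phi_j,\qquad V[a_i\overline{a_j}],
\]
multiplied by $\eps^{i+j}$, with $1\le i,j\le M<i+j$. The same bounds give
\eqref{eq:st2} with $\varrho\lesssim T^3(\eps T^\alpha)^{M+1}$. Here we use
$\norm{\nabla V[q]}_{H^{k+1}}\lesssim\norm q_{L^1\cap H^k}$. By Theorem
\ref{thm:stab}, the solution exists on $[0,T]$ and
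\begin{equation}\label{eq:app}
 \norm{u^\eps e^{-i\tilde\phi/\eps}-\tilde a}_{H^k}\le\eps^N .
\end{equation}

Now let $\theta\le1$, and put $\Psi=\sum_{j=2}^M\eps^{j-1}\phi_j$. By Theorem
\ref{thm:prof}, for $1\le j\le M$ and $2\le j\le M$ respectively,
\begin{equation}\label{eq:terms}
 |\eps^ja_j|\lesssim\theta^j\sfa,\qquad
 |\eps^{j-1}\phi_j|\lesssim\theta^{j-1}\hat r^{-2z}.
\end{equation}
Moreover $|a_0|\lesssim\sfa$. Let $\nu=\min(1,\frac n{2n-4})$. Then
$|e^{i\Psi}-1|\lesssim\theta^\nu\hat r^{-2z\nu}$, and
$\norm{\sfa\hat r^{-2z\nu}}_{L^2}\lesssim1$ because $2z\nu<n/2$. With
\eqref{eq:app} this proves \eqref{eq:m1}.

Taylor's formula and \eqref{eq:terms} give
\[
 \Big|\tilde ae^{i\phi_1+i\Psi}-\sum_{j<N}\eps^j\beta_j\Big|
 \lesssim\sfa\,\theta^N(1+\hat r^{-2z})^N .
\]
Since $2z<n-2$ and $\hat r\ge\tau^{-2/n}|x|$, this proves \eqref{eq:m2}.

If $A_1$ is radial, take $z$ arbitrarily small. By \eqref{eq:size}, the
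powers of $\hat r^{-z}$ are then absorbed in $\tau^\eta$. Each derivative of
the Taylor remainder costs a factor $|\nabla\phi_1|$ or $1/L$. Both are
$O(\tau^\mu)$ up to an arbitrarily small power of $\tau$. This proves
\eqref{eq:m3}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The function $\sfx=RF^{2/n}$ is a constant multiple of $m^{1/n}$. It
increases strictly to a finite limit $\sfx_\infty$, and we use it as a
coordinate. Put $U=(n-2)E/(\gamma\sfx)$. Then $U\to0$ as $R\to\infty$.

\begin{proposition}\label{prop:phi2}
For radial data and fixed $R>0$, uniformly in $\eps$,
\[
 \lim_{t\to\infty}\frac{\phi_2}{\tau^\gamma}=\Theta(R):=\frac1{2\mu}
 \Big(\frac{n-1}{1+4\mu}\int_{\sfx(R)}^{\sfx_\infty}U^2\frac{d\sfx}\sfx
 -\frac{U^2}2\Big).
\]
\end{proposition}
\begin{proof}
For a radial solution of \eqref{eq:Gr}, put $w=\partial_r\phi$,
$c=\Im(\overline a\partial_ra)$ and
\[
 e=\frac{w^2}2-\frac1{(n-2)r^{n-2}}\int_0^r|a|^2r'^{\,n-1}dr' .
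\]
Then
\[
 (\partial_t+w\partial_r)w=\frac{n-2}r\Big(e-\frac{w^2}2\Big),\qquad
 (\partial_t+w\partial_r)e=\frac{\eps rc}{n-2}.
\]
The same identities hold for formal series in $\eps$, and $e_0=0$. With
$I=(1+tG)(1+tF)^\mu$, the first two orders read
\begin{align*}
 \dot e_1&=\frac{rc_0}{n-2},&
 I^{-1}\frac d{dt}(Iw_1)&=\frac{n-2}re_1,\\
 \dot e_2&=-w_1\partial_re_1+\frac{rc_1}{n-2},&
 I^{-1}\frac d{dt}(Iw_2)&=\frac{n-2}r\Big(e_2-\frac{w_1^2}2\Big)-w_1\partial_rw_1 .
\end{align*}
By \eqref{eq:flow}, $\dot e_1=\Phi_0'\Im(A_0'/A_0)\,G(1+tG)^{-2}$. Hence
$e_1\to E$ as $t\to\infty$.

Fix $R_0>0$ and work on $R\ge R_0$. There $r\gtrsim\tau^{2/n}$,
$L\lesssim r$ and $dr\asymp L\,dR/R$. Since $I$ increases in time,
\[
 |e_1|+|R\partial_Re_1|\lesssim R^{-1},\qquad
 |w_1|+|R\partial_Rw_1|\lesssim\tau^\mu R^{-1}.
\]
Let $(e_2^\flat,w_2^\flat)$ be the part of $(e_2,w_2)$ generated by $e_2(0)$
and $c_1$, and let $(e_2^\sharp,w_2^\sharp)$ be the rest. We have
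$|e_2(0)|\lesssim R^{-1}$ and $c_1\in S(\sfa^2\tau^\alpha/L)$. Integration in
time gives
\begin{align*}
 |e_2^\flat|&\lesssim\frac{\tau^{\alpha-1+\eta}}{(1+\hat r)J},&
 |w_2^\flat|&\lesssim\frac{\tau^{\alpha+\eta}}{(1+\hat r)L},&
 |e_2^\sharp|&\lesssim\frac{\tau^{1+\mu}}{R^2L},&
 |w_2^\sharp|&\lesssim\frac{\tau^\gamma}{R^2L}.
\end{align*}
So the contribution of $w_2^\flat$ to $\phi_2=-\int_r^\infty w_2\,dr$ is
$O(\tau^{\alpha+2\eta})=o(\tau^\gamma)$, and dominated convergence applies to
that of $w_2^\sharp$.

At fixed $R$ we have $r\sim\sfx\tau^{2/n}$ and $I\sim GF^\mu\tau^{1+\mu}$.
These relations and the limit of $e_1$ may be differentiated in $R$.
Integrating the equations in turn, we find $\tau^{-\mu}w_1\to U$ together
with its $R$-derivative, then
$\tau^{-2\mu}e_2^\sharp\to-U\partial_\sfx E/(2\mu)$, and finally
\begin{align*}
 \tau^{-3\mu}w_2^\sharp&\to-\frac1{1+4\mu}\Big[\frac{n-2}\sfx
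 \Big(\frac{U\partial_\sfx E}{2\mu}+\frac{U^2}2\Big)+U\partial_\sfx U\Big]\\
 &=-\frac1{2\mu}\Big(U\partial_\sfx U+\frac{n-1}{1+4\mu}\,\frac{U^2}\sfx\Big).
\end{align*}
Since $3\mu+2/n=\gamma$, integration in $r$ gives the result.
\end{proof}

The function $\Theta$ is continuous and tends to zero as $R\to\infty$. If
$\Theta\equiv0$, then Gronwall's lemma gives $U\equiv0$, contrary to the
hypothesis on $E$. So $\Theta$ takes arbitrarily small nonzero values.

Suppose that $\eps t_\eps^\gamma\to b\in[0,\infty)$, and fix $y\ne0$. At time
$t_\eps$, Proposition \ref{prop:phi2} gives $\eps\phi_2\to b\Theta$. Since
$\alpha<\gamma$, Theorem \ref{thm:prof} gives $\eps^ja_j/a_0\to0$ for $j\ge1$,
$\eps^{j-1}\phi_j\to0$ for $j\ge3$, and $\norm{\tilde a-a_0}_{L^2}\to0$. By
\eqref{eq:app}, the identity $|a_0|^2dx=|A_0|^2dy$ and dominated convergence,
\[
 \lim_{\eps\to0}\norm{\E_1(t_\eps)}_{L^2}^2
 =\int_{\R^n}|A_0|^2\,|e^{ib\Theta}-1|^2dy .
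\]
The case $b=0$ shows that $T_\eps=o(\eps^{-1/\gamma})$ is sufficient. In the
same way, Fatou's lemma gives, for $1\le N'\le N$,
\[
 \liminf_{\eps\to0}\norm{\E_{N'}(t_\eps)}_{L^2}^2\ge\int_{\R^n}|A_0|^2\,
 \Big|e^{ib\Theta}-\sum_{j<N'}\frac{(ib\Theta)^j}{j!}\Big|^2dy .
\]
The right side is positive for every $b>0$. If
$\limsup\eps T_\eps^\gamma>b>0$, then $t_\eps=(b/\eps)^{1/\gamma}\le T_\eps$
along a sequence $\eps\to0$. This proves the remaining assertions. \qed

\end{document}
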